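\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\ut}{\underline{t}}
\newcommand{\ua}{\underline{a}}
\newcommand{\uv}{\underline{v}}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

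\title{\bf A short proof of the Radon correspondence between monogenic and generalized slice monogenic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{clss}, Colombo, L\'avi\v cka, Sabadini and Sou\v cek proved that the Radon transform and its dual identify two modules of monogenic functions on $\mR^{n+1}$ with modules of generalized slice monogenic functions. We give a short proof of both their theorems, in every dimension. The dual Radon transform is inverted explicitly by differentiating the function $|\uy|^{-n}$, and the Radon transform is computed by differentiating the Cauchy kernel. One elementary bound for these derivatives gives the convergence of all the resulting series. Spherical harmonics, the Fischer decomposition and special functions are not needed.
\end{abstract}

\section{Introduction}

Monogenic functions (see \cite{bds,dss}) and slice monogenic functions (see \cite{css}) are two extensions of holomorphic functions to Clifford algebras. Bure\v s, L\'avi\v cka and Sou\v cek \cite{bls} proposed to pass between them by integral geometry, and the Radon transform had been studied in Clifford analysis earlier by Sommen \cite{sommen}. The precise correspondence was established in Theorems A and B of \cite{clss}, which treat the dual Radon transform of entire functions and the Radon transform of functions regular at infinity. The dual transform has since been applied to coherent state transforms \cite{kmnq} and to partial-slice monogenic functions \cite{xs}.

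The proof in \cite{clss}, the only one known to us, diagonalizes the two transforms. Monogenic functions are expanded by the Fischer decomposition and a formula involving Gegenbauer polynomials, and slice monogenic functions are expanded in spherical harmonics. The two families of eigenvalues are then computed as quotients of Gamma functions and estimated from above and from below.

The purpose of this paper is to show that no diagonalization is necessary. We keep from \cite{clss} the idea of working with initial data on $x_0=0$, but we expand them in ordinary power series. Let $P$ be any homogeneous polynomial of degree $m$ on $\mR^n$, let $A_n$ be the area of $S^{n-1}$ and let $E$ be the Cauchy kernel. The theorems come from the two identities
\begin{align}
\frac{1}{A_n}\int_{S^{n-1}}(\ux,\uo)^m\,\bigl[P(\pp)|\uy|^{-n}\bigr]_{\uy=\uo}\,d\uo&=(-1)^m m!\,P(\ux),\label{keyA}\\
R[P(\pp)E](x_0,p,\uo)&=c\,m!\,(x_0+\uo p)^{-m-1}(-\uo)^mP(\uo),\label{keyB}
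\end{align}
where $c>0$ depends only on $n$. The first is an integration by parts, and the second follows by differentiation from the case $P=1$. Since \eqref{keyA} gives the inverse operator itself, no lower bounds are required, and a general slice monogenic function never has to be expanded. From Clifford analysis we use only Cauchy's theorem, Cauchy's formula and their first consequences.

The tools are classical. The integration by parts in Lemma \ref{l-parts} is familiar from the theory of the noncommutative residue, see \cite{fgls}. Applying $P(\pp)$ to a power of $|\uy|$ goes back to Maxwell and Hobson, and Reznick \cite{reznick} used this device to represent forms by powers of linear forms. Proposition \ref{p-K} is a version of the Laurent expansion in \cite{bds}, and we include its proof. Derivatives of Cauchy-type kernels also serve in \cite{hsx} to construct a different isomorphism between the two function theories. The case $P=1$ of \eqref{keyB} is contained in \cite[Proposition 5.4]{clss}, and the rule for transforming derivatives is standard, see \cite{ggv}. Our contribution is the resulting proof, together with the inversion formula in Corollary \ref{c-inv}. No result of \cite{clss} is used in it.

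The paper is organized as follows. Section 2 contains the definitions and the statements. In Section 3, we prove the bound for derivatives and relate the function spaces to a single module of power series. Theorem A is proved in Section 4 and Theorem B in Section 5.

\section{Main results}

Let $n\geq1$ and let $\mR_n$ be the real Clifford algebra with generators $e_1,\dots,e_n$ and relations $e_ie_j+e_je_i=-2\delta_{ij}$. Points of $\mR^n$ and of $\mR^{n+1}$ are written as $\ux=\sum_{j=1}^n x_je_j$ and $x=x_0+\ux$. We put $\bar x=x_0-\ux$ and denote the scalar product of $\mR^n$ by $(\cdot,\cdot)$. All functions take values in $\mR_n$. All modules are right $\mR_n$-modules, and the maps between them defined below are visibly right linear.

\begin{definition}
A differentiable function $f$ on an open subset of $\mR^{n+1}$ is \emph{monogenic} if $\cD f:=\pp_{x_0}f+\sum_{j=1}^n e_j\pp_{x_j}f=0$, and \emph{right monogenic} if $\pp_{x_0}f+\sum_{j=1}^n(\pp_{x_j}f)e_j=0$. The module $\cM_0$ consists of the monogenic functions on $\mR^{n+1}$. The module $\cM_\infty$ consists of the monogenic functions on $\mR^{n+1}\setminus\{0\}$ that tend to $0$ at infinity.
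\end{definition}

For $\uo\in S^{n-1}$ we have $\uo^2=-1$, so $\mC_{\uo}=\mR+\uo\mR$ is a copy of $\mC$. Throughout, $z$ stands for $x_0+\uo p\in\mC_{\uo}$, and we also write $F(z,\uo)$ for $F(x_0,p,\uo)$.

\begin{definition}
A smooth function $F(x_0,p,\uo)$ is \emph{(generalized) slice monogenic} if $(\pp_{x_0}+\uo\pp_p)F=0$, and \emph{even} if $F(x_0,-p,-\uo)=F(x_0,p,\uo)$. Let $\cS$ be the module of even slice monogenic functions on $(\mR^2\setminus\{0\})\times S^{n-1}$. A function $F\in\cS$ belongs to $\cS_0$ if it extends smoothly to $\mR^2\times S^{n-1}$, and to $\cS_\infty$ if $F(z,\uo)\to0$ as $|z|\to\infty$ for each $\uo$. The inversion $I_2$ is given by
$$[I_2F](z,\uo)=z^{-1}F(z^{-1},\uo).$$
\end{definition}

\begin{remark}
In \cite{clss}, $\cS_\infty$ and $\cM_\infty$ are described as the images of $\cS_0$ and $\cM_0$ under inversion. These are the same modules as ours. For $\cS_\infty$, this is Lemma \ref{l-I2}. For $\cM_\infty$, recall that the Kelvin inversion $f\mapsto\bar x|x|^{-n-1}f(x^{-1})$ is an involution preserving monogenicity. It clearly takes $\cM_0$ into $\cM_\infty$. Conversely, each $f\in\cM_\infty$ is $O(|x|^{-n})$ at infinity by Proposition \ref{p-K}, so its Kelvin inverse is bounded near $0$ and has a removable singularity there.
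\end{remark}

\begin{definition}
Let $\rho f(\ux)=f(0,\ux)$ and $\underline{\cM}_0=\rho(\cM_0)$. The module $\cS\cM_0$ consists of those $F\in\cS_0$ for which there is $u\in\underline{\cM}_0$ with $F(0,p,\uo)=u(p\uo)$ for all $p$ and $\uo$. We put $\cS\cM_\infty=I_2(\cS\cM_0)$.
\end{definition}

The first theorem concerns the dual Radon transform
$$S[F](x)=\frac1{A_n}\int_{S^{n-1}}F(x_0,(\ux,\uo),\uo)\,d\uo.$$

\begin{thmA}[\cite{clss}]
The transform $S$ maps $\cS_0$ onto $\cM_0$ and restricts to an isomorphism of $\cS\cM_0$ onto $\cM_0$. Furthermore, $\cS_0=\ker(S)\oplus\cS\cM_0$.
\end{thmA}

The second theorem concerns the Radon transform
$$R[f](x_0,p,\uo)=\int_{L(\uo,p)}f(x_0,\ux)\,d\sigma(\ux),\qquad(x_0,p)\neq(0,0),$$
where $d\sigma$ is Lebesgue measure on the hyperplane $L(\uo,p)=\{\ux:(\ux,\uo)=p\}$. For $n=1$, both $d\uo$ and $d\sigma$ are counting measures.

\begin{thmB}[\cite{clss}]
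The transform $R$ maps $\cM_\infty$ injectively into $\cS_\infty$, with range $\cS\cM_\infty$. Thus it is an isomorphism of $\cM_\infty$ onto $\cS\cM_\infty$. Furthermore, $\cS_\infty=I_2(\ker(S))\oplus\cS\cM_\infty$.
\end{thmB}

\section{Function spaces}

For $a\in\mR_n$, let $|a|$ be the operator norm of left multiplication by $a$ on the Euclidean space $\mR_n$. This norm is submultiplicative, and on $\mR^{n+1}$ it is the Euclidean length. For a polynomial $P$ in real variables with coefficients in $\mR_n$, let $\|P\|$ be the sum of the norms of its coefficients. Then $\|PQ\|\leq\|P\|\|Q\|$, and if $P$ is homogeneous of degree $m$, then $|P(y)|\leq\|P\||y|^m$ and $\|\pp_jP\|\leq m\|P\|$.

Let $\cP_m$ be the module of homogeneous polynomials of degree $m$ on $\mR^n$. The letter $\al$ always denotes a multi-index in $\mN_0^n$, so $x^\al$ and $\pp^\al$ involve only $x_1,\dots,x_n$. For $P=\sum x^\al a_\al$ we put
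$$P(\pp)h=\sum(\pp^\al h)\,a_\al,$$
with the coefficients on the right. Our module of power series is
$$\cE=\Bigl\{u=\sum_{m\geq0}P_m\ :\ P_m\in\cP_m,\ \ \|P_m\|=O(\varepsilon^m)\text{ for every }\varepsilon>0\Bigr\}.$$
Its elements are real analytic functions on $\mR^n$, and $u$ determines the $P_m$.

The following estimate is used in the proofs of both theorems. We write $E(x)=\bar x/|x|^{n+1}$ and fix $b=2n+2$.

\begin{lemma}\label{l-est}
Let $\al\in\mN_0^n$ and $\beta\in\mN_0^{n+1}$ have length $m$.
\begin{itemize}
\item[(a)] $\pp^\al|\uy|^{-n}=W_\al(\uy)\,|\uy|^{-n-2m}$, where $W_\al\in\cP_m$ and $\|W_\al\|\leq b^m m!$.
\item[(b)] $|\pp^\beta E(x)|\leq b^{m+1}m!\,|x|^{-n-m}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N\in\{n,n+1\}$ and let $Q$ be a homogeneous polynomial on $\mR^N$ of degree at most $m+1$. Then
$$\pp_j\bigl(Q\,|y|^{-N-2m}\bigr)=\bigl(|y|^2\pp_jQ-(N+2m)y_jQ\bigr)\,|y|^{-N-2m-2}.$$
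The new polynomial is homogeneous of one degree more than $Q$, and its norm is at most $(N(m+1)+N+2m)\|Q\|\leq b(m+1)\|Q\|$. Now use induction on $m$. For (a), start from $N=n$ and $Q=1$. For (b), start from $N=n+1$ and $Q=\bar x$, whose norm is $n+1\leq b$.
\end{proof}

\subsection{Monogenic functions}

We quote the following basic facts from \cite{bds}. Monogenic functions are real analytic, and their locally uniform limits are monogenic. The kernel $E$ is both monogenic and right monogenic away from $0$. If $\Omega$ is a ball or a spherical shell with outer unit normal $\nu$ and surface element $d\Sigma$, and if $f$ is monogenic and $g$ is right monogenic near $\overline\Omega$, then
\begin{equation}\label{cauchy}
\int_{\pp\Omega}g\,\nu f\,d\Sigma=0,\qquad
f(x)=\frac1{A_{n+1}}\int_{\pp\Omega}E(y-x)\nu(y)f(y)\,d\Sigma(y)\quad(x\in\Omega).
\end{equation}
We abbreviate
$$\langle g,f\rangle_r=\frac1{A_{n+1}}\int_{|y|=r}g(y)\,\frac yr\,f(y)\,d\Sigma(y),\qquad M_r=\max_{|y|=r}|f(y)|,$$
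so that $|\langle g,f\rangle_r|\leq r^nM_r\max_{|y|=r}|g(y)|$.

\begin{lemma}\label{l-rho}
The restriction $\rho$ maps $\cM_0$ injectively into $\cE$.
\end{lemma}

\begin{proof}
Let $f\in\cM_0$ and $|\al|=m$. Differentiating Cauchy's formula at $x=0$ and using Lemma \ref{l-est}(b), we get
$$|\pp^\al f(0)|=|\langle\pp^\al E,f\rangle_r|\leq b^{m+1}m!\,r^{-m}M_r .$$
Since $\sum_{|\al|=m}m!/\al!=n^m$, the part of degree $m$ of the Taylor series of $\rho f$ has norm at most $bM_r(nb/r)^m$. As $r$ is arbitrary, this series lies in $\cE$, and by analyticity its sum is $\rho f$.

If $\rho f=0$, then $\pp_{x_0}^kf=(-\sum_{j=1}^ne_j\pp_{x_j})^kf$ vanishes on $x_0=0$ for all $k$. By analyticity, $f=0$.
\end{proof}

Next we describe the functions regular at infinity.

\begin{proposition}\label{p-K}
For $u=\sum P_m\in\cE$, put
$$Ku=\sum_{m\geq0}\frac1{m!}\,P_m(\pp)E.$$
For each $\delta>0$ there is a constant $C$ such that
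\begin{equation}\label{dom}
\sum_{m\geq0}\frac1{m!}\,|P_m(\pp)E(x)|\leq C|x|^{-n},\qquad|x|\geq\delta.
\end{equation}
The map $K$ takes $\cE$ onto $\cM_\infty$.
\end{proposition}

\begin{proof}
By Lemma \ref{l-est}(b), the $m$-th term in \eqref{dom} is at most $b\|P_m\|(b/\delta)^m|x|^{-n}$. This gives \eqref{dom} and locally uniform convergence, so $Ku\in\cM_\infty$.

Conversely, let $f\in\cM_\infty$ and $r>0$. Apply Cauchy's formula in the shell $r<|x|<r'$ and let $r'\to\infty$. The outer integral is $O(M_{r'})$ and tends to $0$. Since $E$ is odd, we obtain
\begin{equation}\label{ext}
f(x)=\langle E(x-\cdot),f\rangle_r,\qquad|x|>r.
\end{equation}

Let $|y|=r$ and $|x|>b^2r$. By Lemma \ref{l-est}(b), the $m$-th remainder in the Taylor expansion of $E(x-y)$ in powers of $y$ is at most
$$((n+1)r)^m\,b^{m+1}(|x|/2)^{-n-m}=b\,(2/|x|)^n(b^2r/|x|)^m.$$
So the expansion converges uniformly in $y$. Every derivative $h$ of $E$ is right monogenic, and hence
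$$-\sum_{j=0}^ny_j\pp_{x_j}h=\sum_{j=1}^n(\pp_{x_j}h)(y_0e_j-y_j)=\ell_y(\pp)h,
\quad\text{where }\ \ell_y(\ut)=y_0\ut-(\uy,\ut).$$
Applying this $m$ times, we see that the expansion reads $E(x-y)=\sum_m\frac1{m!}(\ell_y^m)(\pp)E(x)$. Inserting it into \eqref{ext} gives
\begin{equation}\label{laurent}
f(x)=\sum_{m\geq0}\frac1{m!}\,P_m(\pp)E(x)\quad\text{for }|x|>b^2r,
\end{equation}
where $P_m\in\cP_m$ is defined by $P_m(\ut)=\langle\ell_y(\ut)^m,f\rangle_r$, with integration in $y$.

For fixed $\ut$, the function $y\mapsto\ell_y(\ut)$ takes values in the commutative algebra generated by $\ut$. Its $m$-th power is therefore right monogenic:
$$\pp_{y_0}\ell_y(\ut)^m+\sum_{j=1}^n\bigl(\pp_{y_j}\ell_y(\ut)^m\bigr)e_j=m\,\ell_y(\ut)^{m-1}\Bigl(\ut-\sum_{j=1}^nt_je_j\Bigr)=0.$$
By the first formula in \eqref{cauchy}, $P_m$ does not depend on $r$. Since $\|\ell_y\|\leq nr$ for $|y|=r$, we have $\|P_m\|\leq r^nM_r(nr)^m$. As $r$ can be arbitrarily small, $u=\sum P_m$ belongs to $\cE$, and \eqref{laurent} shows that $f=Ku$ on $\mR^{n+1}\setminus\{0\}$.
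\end{proof}

\subsection{Slice monogenic functions}

Left multiplication by $\mC_{\uo}$ turns $\mR_n$ into a finite dimensional complex vector space. A smooth function $F$ is slice monogenic exactly when each $F(\cdot,\uo)$ is holomorphic with values in this space.

\begin{lemma}\label{l-J}
For $u=\sum P_m\in\cE$, the function
\begin{equation}\label{J}
Ju(x_0,p,\uo)=\sum_{m\geq0}(p-\uo x_0)^mP_m(\uo)=\sum_{m\geq0}z^m(-\uo)^mP_m(\uo)
\end{equation}
is the only $F\in\cS_0$ with $F(0,p,\uo)=u(p\uo)$. In particular, $J$ is injective and $\cS\cM_0=J(\underline{\cM}_0)$.
\end{lemma}

\begin{proof}
The two sums agree because $p-\uo x_0=-\uo z$. As a polynomial in the independent variables $x_0,p,\omega_1,\dots,\omega_n$, the $m$-th term of the first sum has degree at most $3m$ and norm at most $(n+1)^m\|P_m\|$. So this sum is a power series converging absolutely on all of $\mR^{n+2}$, and $Ju$ is smooth. Each term is even and holomorphic in $z$, hence $Ju\in\cS_0$. For $x_0=0$ we get $\sum p^mP_m(\uo)=u(p\uo)$. Uniqueness is the identity theorem in $\mC_{\uo}$. The last assertion follows since $\underline{\cM}_0\subseteq\cE$ by Lemma \ref{l-rho}.
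\end{proof}

\begin{lemma}\label{l-I2}
The map $I_2$ is an involution of $\cS$, and $I_2(\cS_0)=\cS_\infty$.
\end{lemma}

\begin{proof}
Clearly $I_2$ preserves smoothness, evenness and holomorphy in $z$, its square is the identity, and $I_2(\cS_0)\subseteq\cS_\infty$. Let $G\in\cS_\infty$ and $F=I_2G$. Then $zF(z,\uo)=G(z^{-1},\uo)\to0$ as $z\to0$, so each $F(\cdot,\uo)$ has a removable singularity at $0$. The Cauchy formula
$$F(z,\uo)=\frac1{2\pi}\int_0^{2\pi}(1-ze^{-\uo t})^{-1}F(e^{\uo t},\uo)\,dt,\qquad|z|<1,$$
shows that the extension is smooth in $(x_0,p,\uo)$. Thus $F\in\cS_0$ and $G=I_2F$.
\end{proof}

\section{The dual Radon transform}

For $F\in\cS_0$, differentiation under the integral sign gives $\cD S[F]=S[(\pp_{x_0}+\uo\pp_p)F]=0$. Hence $S(\cS_0)\subseteq\cM_0$. On initial data, $S$ acts as the operator $T=\rho SJ:\cE\to\cE$, that is,
$$Tu(\ux)=\frac1{A_n}\int_{S^{n-1}}u\bigl((\ux,\uo)\uo\bigr)\,d\uo.$$
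To invert $T$, we need one lemma.

\begin{lemma}\label{l-parts}
Let $\varphi$ and $\psi$ be smooth real homogeneous functions on $\mR^n\setminus\{0\}$ whose degrees add up to $1-n$. Then, for $j=1,\dots,n$,
$$\int_{S^{n-1}}\varphi\,\pp_j\psi\,d\uo=-\int_{S^{n-1}}\psi\,\pp_j\varphi\,d\uo.$$
\end{lemma}

\begin{proof}
Put $h=\varphi\psi$ and integrate $\pp_jh$ over the shell $1<|\uy|<2$. Since $\pp_jh$ has degree $-n$, polar coordinates give $\log2\int_{S^{n-1}}\pp_jh\,d\uo$. Since $h$ has degree $1-n$, the two boundary terms in the divergence theorem cancel. Hence $\int_{S^{n-1}}\pp_jh\,d\uo=0$.
\end{proof}

\begin{proposition}\label{p-T}
The operator $T$ is a bijection of $\cE$. Its inverse is $\sum P_m\mapsto\sum UP_m$, where
$$UP(\uy)=\frac{(-1)^m}{m!}\,|\uy|^{n+2m}\,P(\pp)|\uy|^{-n},\qquad P\in\cP_m.$$
\end{proposition}

\begin{proof}
Let $P\in\cP_m$. Then $TP(\ux)=A_n^{-1}\int_{S^{n-1}}(\ux,\uo)^mP(\uo)\,d\uo$, so $TP\in\cP_m$ and $\|TP\|\leq n^m\|P\|$. By Lemma \ref{l-est}(a), also $UP\in\cP_m$ and $\|UP\|\leq b^m\|P\|$.

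Let $|\al|=m$. As a function of $\uy$, the product $(\ux,\uy)^m\,\pp^\al|\uy|^{-n}$ has degree $-n$, and this remains so when a derivative is moved from one factor to the other. We may therefore apply Lemma \ref{l-parts} $m$ times, which gives
$$(-1)^m\int_{S^{n-1}}(\ux,\uy)^m\,\pp_{\uy}^\al|\uy|^{-n}\,d\uy
=\int_{S^{n-1}}|\uy|^{-n}\,\pp_{\uy}^\al(\ux,\uy)^m\,d\uy=A_n\,m!\,x^\al.$$
By linearity this is \eqref{keyA}, and it says that $TUP=P$. As $\cP_m$ is finite dimensional, $UTP=P$ as well.

By locally uniform convergence, $T$ acts on $\cE$ term by term. The two norm bounds show that $T$ and $U$, acting term by term, both preserve $\cE$. So they are mutually inverse on $\cE$.
\end{proof}

The first theorem now follows.

\begin{thmA}
The transform $S$ maps $\cS_0$ onto $\cM_0$ and restricts to an isomorphism of $\cS\cM_0$ onto $\cM_0$. Furthermore, $\cS_0=\ker(S)\oplus\cS\cM_0$.
\end{thmA}

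\begin{proof}
Since $T=\rho SJ$ is onto $\cE$, so is $\rho$. By Lemma \ref{l-rho}, $\rho:\cM_0\to\cE$ is then bijective, and by Lemma \ref{l-J},
\begin{equation}\label{SM0}
\cS\cM_0=J(\cE).
\end{equation}
The restriction of $S$ to $\cS\cM_0$ is thus $\rho^{-1}TJ^{-1}$, a composition of isomorphisms. In particular, $S(\cS_0)=\cM_0$. For each $F\in\cS_0$ there is exactly one $G\in\cS\cM_0$ with $S[G]=S[F]$, that is, with $F-G\in\ker(S)$. This is the required decomposition.
\end{proof}

Both summands can be described explicitly.

\begin{corollary}\label{c-inv}
Let $f\in\cM_0$ and $f(0,\ux)=\sum P_m(\ux)$. The unique $F\in\cS\cM_0$ with $S[F]=f$ is
$$F(x_0,p,\uo)=\sum_{m\geq0}\frac{(\uo x_0-p)^m}{m!}\,\bigl[P_m(\pp)|\uy|^{-n}\bigr]_{\uy=\uo}.$$
A function $G\in\cS_0$ lies in $\ker(S)$ if and only if $\int_{S^{n-1}}\omega^\al\,\pp_p^{|\al|}G(0,0,\uo)\,d\uo=0$ for all $\al$.
\end{corollary}

\begin{proof}
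The series is $JT^{-1}\rho f$. The integrals are the numbers $A_n\,\pp^\al S[G](0)$, which determine $S[G]$ by Lemma \ref{l-rho}.
\end{proof}

\section{The Radon transform}

Fix $x_0,p,\uo$ with $z\neq0$. The points of integration in the Radon transform are $x=z+\uv$ with $\uv\in\uo^\perp\cong\mR^{n-1}$. They satisfy $|x|^2=|z|^2+|\uv|^2$, so $|x|^{-n}$ is integrable in $\uv$. Put
$$c=\int_{\mR^{n-1}}(1+|\uv|^2)^{-(n+1)/2}\,d\uv>0.$$

\begin{proposition}\label{p-R}
For $P\in\cP_m$ we have $R[P(\pp)E]=c\,m!\,z^{-m-1}(-\uo)^mP(\uo)$.
\end{proposition}

\begin{proof}
The part of $E(z+\uv)$ that is odd in $\uv$ integrates to zero. Rescaling $\uv$ by $|z|$, we find
$$R[E]=\int_{\uo^\perp}\frac{\bar z-\uv}{(|z|^2+|\uv|^2)^{(n+1)/2}}\,d\uv=\frac{c\,\bar z}{|z|^2}=c\,z^{-1}.$$
Translation by $\ua\in\mR^n$ takes $L(\uo,p)$ to $L(\uo,p+(\ua,\uo))$. Hence, for $|\ua|<|z|/2$,
$$\int_{\uo^\perp}E(z+\uv+\ua)\,d\uv=c\,\bigl(z+\uo(\ua,\uo)\bigr)^{-1}.$$
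Here $|x+\ua|\geq|x|/2$ and $|x|\geq|z|$. By Lemma \ref{l-est}(b), each derivative of the integrand in $\ua$ is bounded by a constant times $|x|^{-n}$, so we may differentiate under the integral sign. Applying $\pp_{\ua}^\al$ with $|\al|=m$ at $\ua=0$ gives
$$R[\pp^\al E]=c\,m!\,z^{-m-1}(-\uo)^m\,\omega^\al.$$
It remains to multiply on the right by the coefficients of $P$ and add.
\end{proof}

We can now prove the second theorem.

\begin{thmB}
The transform $R$ maps $\cM_\infty$ injectively into $\cS_\infty$, with range $\cS\cM_\infty$. Thus it is an isomorphism of $\cM_\infty$ onto $\cS\cM_\infty$. Furthermore, $\cS_\infty=I_2(\ker(S))\oplus\cS\cM_\infty$.
\end{thmB}

\begin{proof}
By Proposition \ref{p-K}, the elements of $\cM_\infty$ are exactly the functions $Ku$ with $u=\sum P_m\in\cE$. The bound \eqref{dom} with $\delta=|z|$ shows that $R[Ku]$ exists and can be computed term by term. Proposition \ref{p-R} and \eqref{J} then give
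$$R[Ku]=c\sum_{m\geq0}z^{-m-1}(-\uo)^mP_m(\uo)=c\,I_2Ju.$$
Since $I_2J$ is injective, $R[Ku]=0$ forces $u=0$ and hence $Ku=0$. So $R$ is injective. By \eqref{SM0}, its range is $I_2J(\cE)=\cS\cM_\infty$. Finally, $I_2$ is an isomorphism of $\cS_0$ onto $\cS_\infty$ by Lemma \ref{l-I2}. Applying it to the decomposition in Theorem A, we obtain $\cS_\infty=I_2(\ker(S))\oplus\cS\cM_\infty$, and in particular $\cS\cM_\infty\subseteq\cS_\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bds} F. Brackx, R. Delanghe, F. Sommen, \emph{Clifford Analysis}, Research Notes in Mathematics 76, Pitman, 1982.

\bibitem{bls} J. Bure\v s, R. L\'avi\v cka, V. Sou\v cek, \emph{Elements of Quaternionic Analysis and Radon Transform}, Textos de Matem\'atica 42, Universidade de Coimbra, 2009.

\bibitem{clss} F. Colombo, R. L\'avi\v cka, I. Sabadini, V. Sou\v cek, The Radon transform between monogenic and generalized slice monogenic functions, \emph{Math. Ann.} 363 (2015), 733--752; arXiv:1406.5019.

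\bibitem{css} F. Colombo, I. Sabadini, D. C. Struppa, Slice monogenic functions, \emph{Israel J. Math.} 171 (2009), 385--403.

\bibitem{dss} R. Delanghe, F. Sommen, V. Sou\v cek, \emph{Clifford Algebra and Spinor-Valued Functions}, Kluwer, 1992.

\bibitem{fgls} B. V. Fedosov, F. Golse, E. Leichtnam, E. Schrohe, The noncommutative residue for manifolds with boundary, \emph{J. Funct. Anal.} 142 (1996), 1--31.

\bibitem{ggv} I. M. Gel'fand, M. I. Graev, N. Ya. Vilenkin, \emph{Generalized Functions}, Vol. 5, Academic Press, 1966.

\bibitem{hsx} Q. Huo, I. Sabadini, Z. Xu, Fueter--Sce mappings and topological isomorphisms for partial-slice monogenic functions, arXiv:2612.02687.

\bibitem{kmnq} W. D. Kirwin, J. Mour\~ao, J. P. Nunes, T. Qian, Extending coherent state transforms to Clifford analysis, arXiv:1601.01380.

\bibitem{reznick} B. Reznick, Uniform denominators in Hilbert's seventeenth problem, \emph{Math. Z.} 220 (1995), 75--97.

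\bibitem{sommen} F. Sommen, Radon and X-ray transforms in Clifford analysis, \emph{Complex Variables Theory Appl.} 11 (1989), 49--70.

\bibitem{xs} Z. Xu, I. Sabadini, On the Fueter--Sce theorem for generalized partial-slice monogenic functions, arXiv:2311.12545.

\end{thebibliography}

\end{document}
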